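\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\BB}{\mathbb B}
\newcommand{\mfT}{\mathfrak T}
\newcommand{\mfB}{\mathfrak B}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\ini}{^{\rm in}}
\newcommand{\abs}[1]{\vert#1\vert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Open boundaries for the Serre--Green--Naghdi equations]{Open boundaries and floating objects for the Serre--Green--Naghdi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

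\begin{document}

\begin{abstract}
We prove that the nonlinear Serre--Green--Naghdi equations are locally well-posed on domains whose boundary is crossed by the fluid. One boundary condition is needed where the water leaves and three where it enters, whatever the Froude number. In dimension one, the main condition can bear on the elevation, the discharge or a Riemann invariant, the bottom is arbitrary, and the flow may change direction at the boundary any number of times. The single condition that suffices for the Boussinesq--Abbott system leaves infinitely many regular solutions. In the same way, conservation of mass and energy does not determine the motion of a floating object, and we complete these two laws into a well-posed model. We also treat potential flows in dimension two when the inflow occupies whole components of the boundary. The proofs in dimension one combine dispersive boundary layers with differential equations for the traces.
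\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}

Coastal flows are computed on bounded domains, and water enters and leaves these domains through artificial boundaries. When the waves are both large and dispersive, the model of reference is the Serre--Green--Naghdi (SGN) system, see \cite{L20}. In dimension one and in dimensionless variables, it can be written \cite{GKK,DI}
\begin{equation}\label{SGN}
\begin{cases}
\dt h+\dx(hu)=0,\\
\dt v+\dx\big(uv-\frac12u^2-\frac\mu2w^2+\zeta\big)=0,
\end{cases}
\qquad hv=\mfT[h]u .
\end{equation}
Here $\mu>0$ is the shallowness parameter, $h$ the depth, $b(x)$ the bottom variation, $\zeta=h+b-1$ the surface elevation, $u$ the mean horizontal velocity and $w=b'u-h\dx u$ the vertical velocity at the surface. The tangential surface velocity $v$ is related to $u$ through the elliptic operator
$$
\mfT[h]u=hu-\frac\mu3\dx(h^3\dx u)+\frac\mu2\big(\dx(h^2b'u)-h^2b'\dx u\big)+\mu h(b')^2u .
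$$
Without boundaries, local well-posedness is well understood \cite{Li,AL,Is,DI,Inci}. It is also known in the presence of a shoreline \cite{LM}, which the fluid does not cross.

\medbreak

Open boundaries have been analyzed for simpler models. The nonlinear shallow water equations ($\mu=0$) require one condition at each endpoint when the flow is subcritical \cite{IL}. One condition also suffices for the weakly nonlinear Boussinesq--Abbott system. This was shown in \cite{LW} for the elevation, in \cite{BL} for the discharge, and in \cite{LR} for general conditions over a variable bottom. Partially immersed objects have been treated in the Boussinesq regime in \cite{BLM,BL,BCM}.

For the SGN equations, the closest results we know are the following. Transparent conditions for the equations linearized at rest are constructed in \cite{KN}. Energy stable conditions for the equations linearized around a uniform current are given in \cite{WDRZ}, where the need for additional conditions at inflow already appears. A class of conditions for a time-discrete version of the nonlinear system is studied in \cite{NPT}. Models with a partially immersed body are derived in \cite{L17,KD}. To our knowledge, no well-posedness theorem is available for the nonlinear equations when the fluid crosses the boundary.

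\medbreak

The aim of this paper is to solve this problem. We obtain the following results.
\begin{itemize}
\item In dimension one, \eqref{SGN} is locally well-posed with one condition imposed at all times at each endpoint, and two more imposed only while water enters (Theorem \ref{thmain}). The first condition can be any of the usual ones. Nothing is assumed on the times at which the flow reverses, which matters because an incoming wave train reverses it twice per period.
\item This count is exact (Corollary \ref{corcount}). In particular, the wave generation problems that are well-posed for the Boussinesq--Abbott system have infinitely many regular solutions for the SGN equations.
\item The coupling with a freely floating object is well-posed once the same two conditions are added at the contact points (Theorem \ref{thfloat}). Without them, the trajectory of the object is not determined, although mass and energy are exactly conserved (Proposition \ref{propundet}).
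\item In dimension two, the problem is well-posed for potential flows that enter through whole components of the boundary (Theorem \ref{th2d}).
\end{itemize}
As in the existence theorems of \cite{LW,BL,LR}, the parameter $\mu$ is fixed, and we do not claim that the existence time is uniform as $\mu\to0$. We do not treat points where inflow and outflow meet in dimension two.

\medbreak

Our starting point is the method of Beck and Lannes \cite[\S3]{BL}. They invert the dispersive operator, so that the boundary values of the discharge act through boundary layers and the problem becomes an ODE in a Banach space. They also observe that traces which the energy does not control solve ODEs in time, and that the layers add to the mass of a floating object. For the SGN equations, the layers depend on the solution, and the inversion leaves a transport term whose direction at the boundary is not known in advance. The ODEs for the traces then take on a new role: we use them to impose the missing conditions. In this form, the missing conditions are multiplied by the velocity at the boundary. They switch off when the flow reverses, and this allows us to compare two solutions with different reversal times.

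Several other ingredients are borrowed. The absence of derivative loss along particle paths underlies the Lagrangian approach of \cite{Inci}. Reflected characteristics are a classical tool for first order equations with Neumann conditions \cite{Lions}. The prescription of transported quantities at inflow goes back to Yudovich \cite{Yud} and Kazhikhov \cite{AKM} for the Euler equations, and was used for the Camassa--Holm equation in \cite{Per}.

\subsection{Organization of the paper}

In Section \ref{sectreform} we write the equations as a transport system and construct the boundary layers. Section \ref{secttransp} contains a general theorem for transport systems whose boundary changes type. It is applied to open boundaries in Section \ref{sectIBVP} and to floating objects in Section \ref{sectfloat}. The two-dimensional case is considered in Section \ref{sect2d}.

\subsection{Notations}

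Except in Section \ref{sect2d}, the fluid occupies a finite union $\cE$ of bounded open intervals with disjoint closures, and $b\in C^\infty(\overline\cE)$.
\begin{itemize}
\item For $e\in\partial\cE$, we set $\nu(e)=1$ at a left endpoint and $\nu(e)=-1$ at a right endpoint. We call $t$ an {\it inflow time} at $e$ if $\nu(e)u(t,e)>0$.
\item The norm of $W^{k,\infty}(\cE)$ is written $\abs{\cdot}_k$. Vectors are measured in the maximum norm.
\item A dot denotes the derivative of a function of time, and $\kappa=\sqrt{\mu/3}$.
\item Constants may depend on $\mu$, $b$ and the domain, unless otherwise stated.
\end{itemize}

\section{Reformulation of the equations}\label{sectreform}

We introduce in \S\ref{sectpot} the transported unknowns and their traces. We show in \S\ref{sectlayers} how the velocity is recovered from these unknowns and from its own boundary values.

\subsection{A transport system and its traces}\label{sectpot}

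\begin{definition}
Let $n\geq1$. A {\it solution of order $n$} on $[0,T]$ is a pair $(h,u)$ that solves \eqref{SGN} in the sense of distributions, with $\min h>0$ and
$$
(h,u)\in C\big([0,T];C^{n-1}(\overline\cE)\times C^n(\overline\cE)\big)\cap L^\infty\big(0,T;W^{n,\infty}\times W^{n+1,\infty}\big).
$$
\end{definition}

For such a solution, the second equation of \eqref{SGN} provides a Lipschitz potential $\psi$ such that $\dx\psi=v$ and $-\dt\psi$ is the flux in this equation. It is unique up to a constant on each component of $\cE$. The equations are then equivalent to
\begin{equation}\label{transp}
\dt V+u\dx V=F,\qquad \mfT[h]u=h\dx\psi,
\end{equation}
where
$$
V=(h,\psi),\qquad F=\big(-h\dx u,\ \tfrac12u^2+\tfrac\mu2w^2-\zeta\big).
$$
For $0\leq j\leq n-1$, the function $\dx^jV$ is Lipschitz in $(t,x)$ and solves
\begin{equation}\label{transpj}
(\dt+u\dx)\dx^jV=F_j,\qquad F_j:=\dx^jF-\sum_{i=1}^j\binom ji\dx^iu\,\dx^{j+1-i}V,
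\end{equation}
and $F_j$ is continuous on $[0,T]\times\overline\cE$.

The derivative $\dx^nV$ is merely bounded, but it has a hidden trace. Indeed, $\dt\dx^{n-1}V(\cdot,x)$ converges weakly-$*$ as $x\to e\in\partial\cE$. By \eqref{transpj}, so does $\dx^nV(\cdot,x)$, locally on the set of times where $u(t,e)\neq0$. Its limit $\dx^nV(t,e)$ is characterized by
\begin{equation}\label{traceODE}
\frac{d}{dt}\dx^{n-1}V(t,e)=F_{n-1}(t,e)-u(t,e)\,\dx^nV(t,e)
\end{equation}
for almost every such time. Boundary conditions on $\dx^nV$ are always understood in this sense.

\subsection{Dispersive boundary layers}\label{sectlayers}

Let us write $\mfT[h]u=-\dx(N[h]u)+S[h]u$, with
$$
N[h]u=\frac\mu3h^2\big(h\dx u-\tfrac32b'u\big),\qquad S[h]u=hu-\frac\mu2h^2b'\dx u+\mu h(b')^2u .
$$
The bilinear form $\mfa(u,\varphi)=\int_\cE (N[h]u)\dx\varphi+(S[h]u)\varphi$ is symmetric and satisfies
\begin{equation}\label{Green}
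\mfa(u,u)\geq\int_\cE hu^2+\frac\mu{12}h^3(\dx u)^2,\qquad
\int_\cE\varphi\,\mfT[h]u=\mfa(u,\varphi)+\sum_{\partial\cE}\nu\varphi\,N[h]u .
\end{equation}

\begin{lemma}\label{lemell}
Let $k\geq0$, $h>0$ and $\beta\in\RR^{\partial\cE}$, with $\abs h_k+\abs{1/h}_0+\abs f_k+\abs\beta\leq M$. The problem
$$
\mfT[h]u=\dx f,\qquad u_{\vert\partial\cE}=\beta
$$
has a unique solution in $H^1(\cE)$, and $\abs u_{k+1}\leq C(M)(\abs f_k+\abs\beta)$. If $(\tilde h,\tilde f,\tilde\beta)$ satisfies the same assumptions, then
$$
\abs{u-\tilde u}_{k+1}\leq C(M)\big(\abs{h-\tilde h}_k+\abs{f-\tilde f}_k+\abs{\beta-\tilde\beta}\big).
$$
\end{lemma}

\begin{proof}
The Lax--Milgram theorem gives existence, uniqueness and a bound in $H^1$. On each component of $\cE$, the function $N[h]u+f-\int^xS[h]u$ is constant, and this constant is controlled by the $H^1$ bound. Solving this relation for $\dx u$ gives the estimate for $k=0$, and then for all $k$ by induction. The difference $u-\tilde u$ solves the same problem with boundary values $\beta-\tilde\beta$ and with $f$ replaced by
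$$
f-\tilde f+(N[h]-N[\tilde h])\tilde u-\int^x(S[h]-S[\tilde h])\tilde u ,
$$
so the second estimate follows from the first.
\end{proof}

We denote by $R_0[h]$ the inverse of $\mfT[h]$ with homogeneous Dirichlet conditions. The {\it boundary layer} $\Lambda_e[h]$ is the solution of $\mfT[h]\Lambda_e=0$ that equals $1$ at $e$ and $0$ at the other endpoints. For $h=1$, $b=0$ and a long interval, it is close to the layer $\exp(-\abs{x-e}/\kappa)$ of \cite{BL}. The velocity with boundary values $\beta$ is
\begin{equation}\label{decomp}
u=R_0[h](h\dx\psi)+\sum_{e\in\partial\cE}\beta_e\Lambda_e[h].
\end{equation}

\begin{proposition}\label{propu}
Let $n\geq1$, $h>0$ and $\abs V_n+\abs{1/h}_0+\abs\beta\leq M$, and assume the same for $(\tilde V,\tilde\beta)$. The velocities given by \eqref{decomp} satisfy
$$
\abs u_{n+1}\leq C(M),\qquad \abs{u-\tilde u}_n\leq C(M)\big(\abs{V-\tilde V}_{n-1}+\abs{\beta-\tilde\beta}\big).
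$$
\end{proposition}

\begin{proof}
We apply Lemma \ref{lemell} to $f=\int^xh\dx\psi$, with $k=n$ for the first estimate and $k=n-1$ for the second. The bound $\abs{f-\tilde f}_{n-1}\leq C(M)\abs{V-\tilde V}_{n-1}$ holds even for $n=1$, because
$$
\dx(f-\tilde f)=\dx\big(h(\psi-\tilde\psi)\big)-(\psi-\tilde\psi)\dx h+(h-\tilde h)\dx\tilde\psi .\qedhere
$$
\end{proof}

\section{Transport systems with a boundary that changes type}\label{secttransp}

We study here transport equations in which the derivative of the unknown is prescribed at inflow times. The linear equation is solved in \S\ref{sectlin} and the nonlinear problem in \S\ref{sectnl}.

\subsection{The linear equation}\label{sectlin}

Let $u,f\in C([0,T]\times\overline\cE)$ with $\abs{\dx u},\abs{\dx f}\leq K$, and let $g\in C([0,T]\times\partial\cE)$. In accordance with \eqref{traceODE}, the problem with the condition $\dx W=g$ at inflow is
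\begin{equation}\label{lin}
\begin{cases}
\dt W+u\dx W=f&\mbox{a.e. in }(0,T)\times\cE,\\
\frac d{dt}W(t,e)=(f-ug)(t,e)&\mbox{for a.e. inflow time at }e\in\partial\cE .
\end{cases}
\end{equation}
We shall use the following fact. If $W$ is Lipschitz and $\abs{\dt W+u\dx W-f}\leq\rho(t)$ a.e., with $\rho$ continuous, then
\begin{equation}\label{traceineq}
\Big\vert\frac d{dt}W(t,e)-f(t,e)\Big\vert\leq\rho(t)+\abs{u(t,e)}\,\Vert\dx W\Vert_{L^\infty}\quad\mbox{ for a.e. }t .
\end{equation}
To see this, integrate $\dt W-f$ over an arbitrary time interval at a fixed $x$, and let $x\to e$.

\begin{proposition}\label{proplin}
{\bf i.} For all $W\ini\in W^{1,\infty}(\cE)$, there is a Lipschitz solution of \eqref{lin} with initial value $W\ini$, and
\begin{equation}\label{Lip}
\abs{\dx W(t)}_0\leq e^{Kt}\big(\max\{\abs{\dx W\ini}_0,\sup\abs g\}+Kt\big).
\end{equation}
{\bf ii.} Let $\Theta$ be Lipschitz and $\rho$ continuous. Assume that $\abs{\dt\Theta+u\dx\Theta}\leq\rho(t)$ a.e., and that $\abs{\frac d{dt}\Theta(t,e)}\leq\rho(t)$ for a.e. inflow time at each endpoint $e$. Then
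$$
\abs{\Theta(t)}_0\leq\abs{\Theta(0)}_0+\int_0^t\rho .
$$
In particular, the solution in {\bf i} is unique.
\end{proposition}

\begin{proof}
We can assume that $\cE$ is an interval.

\noindent
{\bf Step 1.} Reflected characteristics. For each $(t,x)$ there is a unique Lipschitz curve $X:[0,t]\to\overline\cE$ such that $X(t)=x$ and, almost everywhere,
$$
\dot X=u(s,X)-\lambda(s),\qquad \lambda=0\ \mbox{ if }X\in\cE,\qquad \nu(X)\lambda\geq0\ \mbox{ if }X\in\partial\cE .
$$
This is the Skorokhod problem in a convex set with a Lipschitz drift \cite{Tanaka}, in reversed time. Since $\dot X=0$ a.e. on $\{X\in\partial\cE\}$, we have $\lambda=u(s,X)$ a.e. on this set. We define
\begin{equation}\label{rep}
W(t,x)=W\ini(X(0))+\int_0^t\big(f(s,X(s))-\lambda(s)g(s,X(s))\big){\rm d}s .
\end{equation}

\noindent
{\bf Step 2.} Proof of {\bf i}. Let $X_1,X_2$ be the curves ending at $x_1<x_2$, and $\Delta=X_2-X_1$. If they meet, they coincide at all earlier times. As long as $\Delta>0$, the curve $X_1$ can only touch the left endpoint and $X_2$ the right one, so that $\dot\Delta\geq-K\Delta+\abs{\lambda_1}+\abs{\lambda_2}$. For these times,
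$$
\Delta(s)+\int_s^t\big(\abs{\lambda_1}+\abs{\lambda_2}\big)\leq e^{Kt}(x_2-x_1),
$$
and \eqref{Lip} follows from \eqref{rep}. By uniqueness of the curves, we also have
$$
W(t,x)=W(s,X(s))+\int_s^t(f-\lambda g)\qquad(0\leq s\leq t).
$$
Hence $W$ is Lipschitz in time, and it solves the transport equation at every interior point where it is differentiable. If $[s,t]$ consists of inflow times at $e$, the curve ending at $(t,e)$ stays at $e$ on $[s,t]$ with $\lambda=u$. This gives the second line of \eqref{lin}.

\noindent
{\bf Step 3.} Proof of {\bf ii}. It is enough to show that the Lipschitz function $\theta(s)=\Theta(s,X(s))$ satisfies $\abs{\dot\theta}\leq\rho$ a.e. Inside $\cE$, the flow of $u$ is locally bi-Lipschitz. The integrated form of this inequality therefore holds along almost every interior characteristic, and by continuity along all of them. At almost every time such that $X(s)=e\in\partial\cE$, we have $\dot\theta(s)=\frac d{ds}\Theta(s,e)$ and $\nu(e)u(s,e)\geq0$. We conclude with the assumption if $u(s,e)\neq0$, and with \eqref{traceineq} if $u(s,e)=0$.
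\end{proof}

\subsection{The nonlinear system}\label{sectnl}

The unknown is now $U=(W,Z)\in W^{1,\infty}(\cE;\RR^k)\times\RR^m$, and we use the distance $d(U,\tilde U)=\abs{W-\tilde W}_0+\abs{Z-\tilde Z}$. Around a given point $(t_0,U_0)$, we set
$$
\BB(M,r)=\big\{(t,U):\ t\geq0,\quad\abs{t-t_0}+d(U,U_0)\leq r,\quad\abs{\dx W}_0\leq M\big\}.
$$

\begin{definition}\label{defadm}
Let $\Phi$ be a map defined on a set $\cO$ of pairs $(t,U)$, with values in $W^{1,\infty}(\cE;\RR^p)$ or in $\RR^p$ (seen as constant functions). It is {\it admissible} if, for all $(t_0,U_0)\in\cO$ and $M\geq\abs{\dx W_0}_0$, there are $r,K>0$ such that $\BB(M,r)\subset\cO$ and, on $\BB(M,r)$, the map $\Phi$ is continuous for $\abs{\cdot}_0$ and satisfies
$$
\abs{\Phi(t,U)}_1\leq K,\qquad\abs{\Phi(t,U)-\Phi(t,\tilde U)}_0\leq Kd(U,\tilde U).
$$
\end{definition}

Given admissible maps ${\bf u},{\bf f},{\bf g},{\bf z}$ on $\cO$, with ${\bf u}$ scalar, we consider
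\begin{equation}\label{abstract}
\begin{cases}
\dt W+{\bf u}(t,U)\dx W={\bf f}(t,U),\qquad \dot Z={\bf z}(t,U),\\
\dx W(t,e)={\bf g}_e(t,U)\quad\mbox{ for a.e. inflow time at }e\in\partial\cE .
\end{cases}
\end{equation}
A solution is a pair such that $W$ is Lipschitz in $(t,x)$, $Z$ is $C^1$ and $(t,U(t))\in\cO$. The boundary condition is understood as in \eqref{lin}.

\begin{theorem}\label{thabs}
Through every $(t_0,U_0)\in\cO$ there is a unique maximal forward solution of \eqref{abstract}. Moreover, for all $M\geq\abs{\dx W_0}_0$ there are $T,r_0,C>0$ such that the solutions issued from points $(t_1,U_1)\in\BB(M,r_0)$ exist on $[t_1,t_1+T]$, and two of them with the same initial time satisfy $d(U(t),\tilde U(t))\leq Cd(U_1,\tilde U_1)$ on this interval.
\end{theorem}

\begin{remark}\label{remdata}
The proof uses the four maps only through the constants of Definition \ref{defadm} and a bound on $\abs{\bf g}$. Thus $T$ can be kept fixed when a continuous function of time bounded by $1$ is added to ${\bf g}$. If the maps are changed by at most $\eta$ in the supremum norm, with the same constants, Step 2 below shows that the solution changes by at most $C\eta$.
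\end{remark}

\begin{proof}
{\bf Step 1.} The iteration. Let $M_1=2(M+\abs{{\bf g}(t_0,U_0)}+1)$, and let $r,K$ be given by Definition \ref{defadm} for $M_1$. We reduce $r$ so that $\abs{\bf g}\leq M_1/2$ on $\BB(M_1,r)$, and take $r_0=r/3$ and $T\leq r_0$. Let ${\mathcal S}$ be the set of $d$-continuous curves on $[t_1,t_1+T]$ such that
$$
U(t_1)=U_1,\qquad d(U(t),U_1)\leq r_0,\qquad\abs{\dx W(t)}_0\leq M_1 .
$$
It is complete for $\sup_td$. For $U\in{\mathcal S}$, let $u,f,g,z$ be the four maps evaluated along $U$. We define $U^\sharp=(W^\sharp,Z^\sharp)$ by solving \eqref{lin} componentwise and $\dot Z^\sharp=z$, with initial value $U_1$. By \eqref{Lip},
$$
\abs{\dx W^\sharp}_0\leq e^{KT}(M_1/2+KT)\leq M_1
$$
for small $T$. The equations then give $d(U^\sharp(t),U_1)\leq K(M_1+2)T$, so that $U^\sharp\in{\mathcal S}$ for small $T$.

\noindent
{\bf Step 2.} Comparison of two iterates. Let $U,\tilde U\in{\mathcal S}$ and $\Theta=W^\sharp-\tilde W^\sharp$. In the interior,
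$$
\dt\Theta+u\dx\Theta=f-\tilde f-(u-\tilde u)\dx\tilde W^\sharp .
$$
Consider now the inflow times of $u$ at $e$. At almost all those that are also inflow times of $\tilde u$,
$$
\frac d{dt}\Theta(t,e)=\big(f-\tilde f-ug+\tilde u\tilde g\big)(t,e).
$$
At the other ones we have $\nu\tilde u\leq0<\nu u$, and therefore $\abs u+\abs{\tilde u}=\abs{u-\tilde u}$ at $(t,e)$. Using \eqref{lin} for $W^\sharp$ and \eqref{traceineq} for $\tilde W^\sharp$, we get
$$
\Big\vert\frac d{dt}\Theta(t,e)\Big\vert\leq\abs{f-\tilde f}_0+M_1\big(\abs u+\abs{\tilde u}\big)(t,e)\leq\abs{f-\tilde f}_0+M_1\abs{u-\tilde u}_0 .
$$
Proposition \ref{proplin} thus applies with $\rho=C(K,M_1)\,d(U,\tilde U)$. Allowing for different initial values, we obtain
\begin{equation}\label{contr}
d(U^\sharp(t),\tilde U^\sharp(t))\leq d(U_1,\tilde U_1)+C(K,M_1)\int_{t_1}^td(U,\tilde U).
\end{equation}

\noindent
{\bf Step 3.} Conclusion. For small $T$, the map $U\mapsto U^\sharp$ is a contraction, and its fixed point is a solution. The stability estimate follows from \eqref{contr} and Gronwall's lemma. Finally, two solutions that agree at some time remain for a short while in a common set $\BB(M',r')$ centered at that point. Estimate \eqref{contr} applies to them, so they agree on a longer interval. This proves uniqueness.
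\end{proof}

\section{The initial boundary value problem}\label{sectIBVP}

We state the boundary conditions and prove well-posedness in \S\ref{sectWP}. We show in \S\ref{sectcount} that their number cannot be changed.

\subsection{Well-posedness}\label{sectWP}

We split $\partial\cE$ into two sets $\Sigma_u$ and $\Sigma_h$, possibly empty, and impose at all times the {\it main conditions}
\begin{equation}\label{main}
u(t,e)={\mathcal U}_e\big(t,h(t,e)\big)\quad(e\in\Sigma_u),\qquad h(t,e)=H_e(t)\quad(e\in\Sigma_h).
\end{equation}
Here $H_e\in C^1(\RR^+)$, and ${\mathcal U}_e$ is continuous on $\RR^+\times(0,\infty)$ and locally Lipschitz with respect to $h$. The choices ${\mathcal U}_e=0$, ${\mathcal U}_e=Q(t)/h$ and ${\mathcal U}_e=R(t)-2\nu(e)\sqrt h$ correspond to a wall, a prescribed discharge and a prescribed incoming Riemann invariant. Given $G_e\in C(\RR^+;\RR^2)$, we also impose the {\it inflow conditions}
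\begin{equation}\label{inflow}
\big(\dx^nh,\dx^{n-1}v\big)(t,e)=G_e(t)\quad\mbox{ for a.e. inflow time at }e\in\partial\cE .
\end{equation}
For $n=1$, they prescribe the slope $\dx h$ and the surface velocity $v$ of the incoming water. We finally need the matrix
$$
{\bf J}[h]=\Big(\dx\big(h\Lambda_{e'}[h]\big)(e)\Big)_{e,e'\in\Sigma_h},
$$
with the convention $\det{\bf J}=1$ if $\Sigma_h$ is empty.

\begin{theorem}\label{thmain}
Let $n\geq1$, with $n\geq2$ if $\Sigma_h\neq\emptyset$. Let $(h\ini,u\ini)\in W^{n,\infty}\times W^{n+1,\infty}$ satisfy \eqref{main} at $t=0$, as well as
$$
\min h\ini>0,\qquad\det{\bf J}[h\ini]\neq0,\qquad\dx(h\ini u\ini)(e)=-\dot H_e(0)\quad(e\in\Sigma_h).
$$
Then \eqref{SGN}, \eqref{main}, \eqref{inflow} has a unique maximal solution of order $n$ with these initial data, defined on an interval $[0,T^*)$ with $T^*>0$. If $T^*<\infty$, then
$$
\limsup_{t\to T^*}\Big(\abs h_n+\abs u_{n+1}+\abs{1/h}_0+\abs{\det{\bf J}[h]}^{-1}\Big)=\infty .
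$$
The solution depends on the data in a locally Lipschitz way for the norm $\abs V_{n-1}$, in the sense of Theorem \ref{thabs} and Remark \ref{remdata}.
\end{theorem}

\begin{remark}
No compatibility condition is required on $G_e$, either at $t=0$ or when the flow reverses. The proof also allows $G_e$ to be an admissible function of the solution. For $n=1$, one can for instance impose $\theta\nu\dx h=h-H(t)$ at inflow, for any $\theta>0$.
\end{remark}

\begin{remark}
The condition on ${\bf J}$ only excludes steep slopes. An element of the kernel of ${\bf J}[h]$ gives a solution of $\mfT[h]u=0$ with $u=0$ on $\Sigma_u$ and $\dx(hu)=0$ on $\Sigma_h$. By \eqref{Green},
$$
\mfa(u,u)=\frac\mu3\sum_{\Sigma_h}\nu h^2\big(\dx h+\tfrac32b'\big)u^2 .
$$
For $\mu\leq1$, the trace inequality gives $\mfa(u,u)\geq c\sqrt\mu\sum_{\partial\cE}u^2$, with $c$ depending only on $\min h$ and $\cE$. Thus ${\bf J}[h]$ is invertible if $\nu h^2(\dx h+\frac32b')<3c/\sqrt\mu$ on $\Sigma_h$. For given $h\ini$, this holds for all small $\mu$.
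\end{remark}

\begin{proof}
{\bf Step 1.} The unknowns. We fix a point $x_0$ in each component of $\cE$. Let $W=\dx^{n-1}V$, and let $Z$ collect the values $\dx^jV(x_0)$ for $0\leq j\leq n-2$. By Taylor's formula, $V$ can be identified with $U=(W,Z)$, and $d$ is equivalent to the distance given by $\abs{\cdot}_{n-1}$. We take $\cO=\{\min h>0,\ \det{\bf J}[h]\neq0\}$, and choose for $\psi\ini$ a primitive of $\mfT[h\ini]u\ini/h\ini$.

\noindent
{\bf Step 2.} The velocity. For $e\in\Sigma_u$, we set $\beta_e={\mathcal U}_e(t,h(e))$ in \eqref{decomp}. For a solution of order $n\geq2$, the relation $\dt h=-\dx(hu)$ holds up to the boundary. The condition at $e\in\Sigma_h$ is therefore equivalent to
$$
\dx(hu)(t,e)=-\dot H_e(t).
$$
By \eqref{decomp}, this is a linear system for $(\beta_e)_{e\in\Sigma_h}$ with matrix ${\bf J}[h]$. Its coefficients and right-hand side involve one derivative of $h$, of the layers and of $R_0[h](h\dx\psi)$. Since $n\geq2$, they are admissible by Proposition \ref{propu}. Hence $\beta$ is an admissible function of $(t,U)$ on $\cO$, and \eqref{decomp} defines a velocity ${\bf u}(t,U)$. The assumptions on the data give ${\bf u}(0,U\ini)=u\ini$.

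By Proposition \ref{propu}, the maps $\dx^i{\bf u}$ are admissible for $i\leq n$. For $j\leq n-1$, the function $F_j$ of \eqref{transpj} is a polynomial in these maps, in $V,\dots,\dx^{n-1}V$ and in derivatives of $b$. It is therefore admissible.

\noindent
{\bf Step 3.} Equivalence with \eqref{abstract}. We take ${\bf f}=F_{n-1}$, ${\bf g}_e=G_e(t)$ and
$$
{\bf z}=\big((F_j-{\bf u}\,\dx^{j+1}V)(x_0)\big)_{x_0,\ 0\leq j\leq n-2}.
$$
By \eqref{transpj} and \eqref{traceODE}, every solution of order $n$ of our problem solves \eqref{abstract} as long as it stays in $\cO$. Conversely, let $U$ solve \eqref{abstract}, and let $\varrho=\dt V+u\dx V-F$. For almost every $t$ we have $\dx^{n-1}\varrho=0$, and $\dx^j\varrho(t,x_0)=0$ for $j\leq n-2$. Thus $\varrho=0$ and \eqref{transp} holds. The conditions \eqref{main} hold by Step 2, and $u$ has the required regularity by Proposition \ref{propu}.

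\noindent
{\bf Step 4.} Conclusion. Theorem \ref{thabs} gives existence, uniqueness and stability. Suppose that $T^*<\infty$ and that the quantity in the statement stays bounded. Then $V$ is bounded in $W^{n,\infty}$, and by Ascoli's theorem $(t,U(t))$ has a limit point in $\cO$ as $t\to T^*$. The existence time is uniform near this point, which contradicts maximality.
\end{proof}

\subsection{The number of boundary conditions}\label{sectcount}

\begin{corollary}\label{corcount}
We make the assumptions of Theorem \ref{thmain} and fix $e\in\partial\cE$.\\
{\bf i.} If $[0,T]$ contains no inflow time at $e$, the solution on $[0,T]$ does not depend on $G_e$. The main condition is then the only datum needed at $e$.\\
{\bf ii.} If $t_0<T^*$ is an inflow time at $e$, there is $T>t_0$ such that \eqref{SGN}, \eqref{main} has infinitely many solutions of order $n$ on $[0,T]$ with the same initial data. This remains true if one of the two conditions \eqref{inflow} is kept at $e$.\\
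{\bf iii.} Let $n=1$ and $\nu(e)u\ini(e)>0$. The problem remains locally well-posed if the conditions at $e$ are replaced by
$$
(h,u,v)(t,e)=\big(h_e(t),u_e(t),v_e(t)\big),
$$
where $h_e$ is $C^1$, $u_e$ and $v_e$ are continuous, and $(h_e,u_e)(0)=(h\ini,u\ini)(e)$.
\end{corollary}

\begin{remark}
The second point applies to a fluid initially at rest into which water is injected with a smooth discharge, however small. The third point does not extend to a change from outflow to inflow at some time $t_0$. Indeed $h(t_0,e)$ is then fixed by the past, so that $h$ cannot be freely prescribed in addition to $u$ for a continuous solution. This is why \eqref{inflow} bears on derivatives of $h$.
\end{remark}

\begin{proof}
In case {\bf i}, the solution satisfies \eqref{inflow} at $e$ for every $G_e$, and we conclude by uniqueness.

For {\bf ii}, we add to either component of $G_e$ a continuous function that is bounded by $1$ and vanishes for $t\leq t_0$. By Remark \ref{remdata}, the corresponding solutions exist on a common interval $[0,T]$ with $T>t_0$. They are uniformly Lipschitz in time for $d$, so we can assume that $[t_0,T]$ consists of inflow times for all of them. On this interval, $G_e$ is recovered from the solution by \eqref{traceODE}. Different perturbations therefore give different solutions.

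For {\bf iii}, we restrict $\cO$ to a time interval on which $\nu(e)u_e>0$, and take
$$
{\mathcal U}_e=u_e(t),\qquad {\bf g}_e=\Big(-\frac{\dot h_e+(h\dx{\bf u})(e)}{u_e},\ v_e\Big),
$$
which is admissible. With this choice, the first component of \eqref{traceODE} reads $\frac d{dt}h(t,e)=\dot h_e(t)$, which is equivalent to $h(t,e)=h_e(t)$.
\end{proof}

\section{Freely floating objects}\label{sectfloat}

We consider an object with vertical sides at $x=\pm\ell$ that moves vertically, as in \cite{BL}. It floats in a tank $(-L,L)$ with a flat bottom, so that $b=0$ and $\cE=(-L,-\ell)\cup(\ell,L)$. The model is described in \S\ref{sectmodel} and solved in \S\ref{sectsolve}.

\subsection{The wave-structure equations}\label{sectmodel}

Let $D=\dt+u\dx$ and $a=Du$. We have $w=-h\dx u=Dh$ and $v=u+\kappa^2h^{-1}\dx(h^2w)$, and $D$ commutes with $h^{-1}\dx$. With a pressure $P$ applied at the surface, the second equation of \eqref{SGN} therefore takes the usual form
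\begin{equation}\label{momentum}
ha+h\dx(\zeta+P)+\kappa^2\dx(h^2Dw)=0,\qquad Dw=2h(\dx u)^2-h\dx a .
\end{equation}
Multiplying by $u$ and writing $q=hu$, we obtain
\begin{equation}\label{energy}
\tfrac12\dt\big(\zeta^2+hu^2+\kappa^2hw^2\big)+\dx(q\mfB)=P\dx q,
\end{equation}
where
$$
\mfB=\zeta+P+\tfrac12u^2+\tfrac12\kappa^2w^2+\kappa^2hDw .
$$

In $\cE$ we have $P=0$. In $\cI=(-\ell,\ell)$, the pressure is unknown and the depth is imposed by the object. Conservation of mass then gives
$$
h=h_{\rm eq}(x)+\delta(t),\qquad q=\bar q(t)-x\dot\delta(t)\qquad\mbox{ in }\cI,
$$
where $h_{\rm eq}\in C^\infty(\overline\cI)$ is given and $\delta$ is the displacement of the object. Newton's law is \cite[\S2.2]{BL}
\begin{equation}\label{Newton}
2\ell(\tau^2\ddot\delta+\delta)=\int_\cI(\zeta+P),
\end{equation}
where $\tau^2\geq0$ is proportional to the mass. As in \cite{BL}, we couple the two regions by the continuity of the fluxes of mass and energy, in the form
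\begin{equation}\label{coupling}
q\mbox{ and }\mfB\mbox{ are continuous at }x=\pm\ell,\qquad u(t,\pm L)=0 .
\end{equation}
By \eqref{energy}--\eqref{coupling}, the total energy
$$
\frac12\int_{-L}^L\big(\zeta^2+hu^2+\kappa^2hw^2\big)+\ell\tau^2\dot\delta^2+\delta\int_\cI(1-h_{\rm eq})
$$
is exactly conserved.

A solution of order $n\geq2$ of the wave-structure equations consists of a solution of order $n$ in $\cE$ and of functions $\bar q\in C^1$, $\delta\in C^2$ and $P\in C([0,T];C^1(\overline\cI))$, such that $\min h_{\rm eq}+\delta>0$, \eqref{momentum} holds in $\cI$, and \eqref{Newton}, \eqref{coupling} are satisfied. We check below that the exterior traces of $\mfB$ are well defined at this regularity.

\subsection{Added mass and well-posedness}\label{sectsolve}

We write $q_\pm=\bar q\mp\ell\dot\delta$. The inflow times at $\pm\ell$ are those for which $\pm q_\pm>0$, that is, for which water comes out from under the object.

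\begin{theorem}\label{thfloat}
Let $n\geq2$ and $G_{\pm\ell}\in C(\RR^+;\RR^2)$. Consider initial data $(h\ini,u\ini)\in W^{n,\infty}\times W^{n+1,\infty}$ and $(\bar q,\delta,\dot\delta)(0)\in\RR^3$ such that the depth is positive on $\overline\cE$ and on $\overline\cI$, and
$$
(h\ini u\ini)(\pm\ell)=q_\pm(0),\qquad u\ini(\pm L)=0 .
$$
Then there is $T>0$ such that the wave-structure equations, completed by \eqref{inflow} at $\pm\ell$, have a unique solution of order $n$ on $[0,T]$.
\end{theorem}

\begin{proof}
{\bf Step 1.} The exterior traces of $\mfB$. Consider a solution of order $n$ in $\cE$ such that $u(\pm L)=0$ and $u(\pm\ell)=q_\pm/h(\pm\ell)$, with $q_\pm\in C^1$. These boundary values are $C^1$ in time, and $V$ is Lipschitz in time with values in $W^{1,\infty}$. By Proposition \ref{propu}, $u$ is Lipschitz in time with values in $W^{2,\infty}$. The computations leading to \eqref{momentum} and \eqref{energy} are therefore valid almost everywhere, and \eqref{momentum} reads
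$$
\mfT[h]a=\dx f,\qquad f=-\tfrac12h^2-2\kappa^2h^3(\dx u)^2 .
$$
We have $a=0$ at $\pm L$, and $ha=\dot q_\pm+u^2\dx h+2hu\dx u$ at $\pm\ell$. Hence
$$
a=R_0[h]\dx f+a(\ell)\Lambda_\ell+a(-\ell)\Lambda_{-\ell}
$$
belongs to $C([0,T];C^1(\overline\cE))$, and $\mfB$ is continuous up to the boundary. By \eqref{Green},
$$
m_\pm:=\mp\kappa^2\big(h\dx\Lambda_{\pm\ell}\big)(\pm\ell)=\frac{\mfa(\Lambda_{\pm\ell},\Lambda_{\pm\ell})}{h(\pm\ell)^2}>0 .
$$
Since $a$ enters $\mfB$ only through $-\kappa^2h^2\dx a$, the exterior traces are
\begin{equation}\label{Bext}
\mfB(\pm\ell)=\pm m_\pm\big(\dot q_\pm+(u^2\dx h)(\pm\ell)\big)+{\mathfrak h}_\pm ,
\end{equation}
where ${\mathfrak h}_\pm$ is a polynomial in $m_\pm$ and in the values of $h$, $u$, $\dx u$ and $\dx R_0[h]\dx f$ at $\pm\ell$. By Proposition \ref{propu} with $n=1$ and Lemma \ref{lemell} with $k=0$, the quantities $m_\pm$ and ${\mathfrak h}_\pm$ are Lipschitz functions of $(V,\bar q,\dot\delta)$ for the supremum norm, on sets where $\abs V_1$, $\abs{1/h}_0$, $\bar q$ and $\dot\delta$ are bounded.

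\noindent
{\bf Step 2.} The interior equations. For $c\in\RR^2$, let $q_c=c_1-xc_2$ and $u_c=q_c/h$ in $\cI$. If $P$ satisfies \eqref{momentum} in $\cI$, we multiply this equation by $u_c$ and integrate by parts to get
\begin{equation}\label{virtual}
\int_\cI\big(hau_c-\kappa^2h^2Dw\,\dx u_c\big)+\Big[q_c\big(\mfB-\tfrac12u^2-\tfrac12\kappa^2w^2\big)\Big]_{-\ell}^{\ell}+c_2\int_\cI(\zeta+P)=0,
\end{equation}
where the traces are taken from the interior. Let us replace $\mfB(\pm\ell)$ by \eqref{Bext}, and the last integral by the left-hand side of \eqref{Newton}. In $\cI$, the acceleration $a$ is the sum of $(\dot{\bar q}-x\ddot\delta)/h$ and of a smooth function of $(x,\bar q,\delta,\dot\delta)$. As $c$ is arbitrary, we obtain
\begin{equation}\label{ODE}
{\bf M}\begin{pmatrix}\dot{\bar q}\\ \ddot\delta\end{pmatrix}
=-\sum_\pm m_\pm(u^2\dx h)(\pm\ell)\begin{pmatrix}1\\ \mp\ell\end{pmatrix}+{\bf R},
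\end{equation}
with exterior traces in the sum. The symmetric matrix ${\bf M}$ is given by
$$
c\cdot{\bf M}c=\int_\cI\big(hu_c^2+\kappa^2h^3(\dx u_c)^2\big)+2\ell\tau^2c_2^2+m_+q_c(\ell)^2+m_-q_c(-\ell)^2 ,
$$
and ${\bf R}$ is a smooth function of $({\mathfrak h}_\pm,\bar q,\delta,\dot\delta)$. The matrix ${\bf M}$ is positive definite. Its last two terms are the mass added by the boundary layers.

Conversely, assume that \eqref{ODE} holds. We define $P$ in $\cI$ by \eqref{momentum}, and choose the constant of integration so that $\mfB$ is continuous at $-\ell$. Comparing \eqref{virtual} with \eqref{ODE} for $c=(1,0)$ shows that $\mfB$ is continuous at $\ell$. The choice $c=(0,1)$ then gives \eqref{Newton}.

\noindent
{\bf Step 3.} Conclusion. We repeat the proof of Theorem \ref{thmain}, with $(\bar q,\delta,\dot\delta)$ appended to $Z$, with $\beta_{\pm\ell}=q_\pm/h(\pm\ell)$ and $\beta_{\pm L}=0$, and with $\cO$ defined by the positivity of both depths. The new components of ${\bf z}$ are obtained by inverting ${\bf M}$ in \eqref{ODE}. They are admissible because $n\geq2$, so that Theorem \ref{thabs} applies.
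\end{proof}

For the Boussinesq--Abbott system, the analogue of \eqref{coupling} determines the motion \cite{BL}. The next proposition shows that this is false for the SGN equations.

\begin{proposition}\label{propundet}
In Theorem \ref{thfloat}, let $n=2$. Assume that $h_{\rm eq}$ and $h\ini$ are even, $u\ini$ is odd, $\bar q(0)=0$ and $\dot\delta(0)<0$. For $\gamma\in\RR$, let $\delta_\gamma$ be the displacement obtained with $G_{\pm\ell}=(\gamma,0)$. There is $c_0>0$ such that, for each $\gamma$,
$$
\delta_\gamma(t)-\delta_0(t)=-c_0\gamma t^3+O(t^4)\quad\mbox{ as }t\to0 .
$$
\end{proposition}

\begin{proof}
By uniqueness, the solutions are symmetric and $\bar q=0$. Equation \eqref{ODE} reduces to
$$
{\bf M}_{22}\ddot\delta=2\ell m_+(u^2\dx h)(\ell)+{\bf R}_2 .
$$
The solutions associated with $\gamma$ and $0$ have the same initial data and are Lipschitz in time for $d$, so their distance is $O(t)$. Their time derivatives $\dt V=F-u\dx V$ and $\dot Z$ thus differ by $O(t)$, and $V$ and $Z$ differ by $O(t^2)$ in the supremum norm. By Step 1 above, the same is true of ${\bf M}$, ${\bf R}$, $m_+$ and $u(\ell)$. Since $u\ini(\ell)>0$, small times are inflow times at $\ell$, and \eqref{traceODE} shows that the two values of $\dx h(t,\ell)$ differ by $-u\ini(\ell)\gamma t+O(t^2)$. The result follows, with $c_0$ the initial value of $\ell m_+u(\ell)^3/(3{\bf M}_{22})$.
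\end{proof}

\section{The two-dimensional case}\label{sect2d}

We show finally that the same count holds in dimension two. Let $\Omega\subset\RR^2$ be a smooth bounded domain with inward unit normal $\nu$, and $b\in C^\infty(\overline\Omega)$. For potential flows, the SGN equations are \cite{DI}
\begin{equation}\label{SGN2}
\dt V+u\cdot\nabla V=F,\qquad\mfT[h]u=h\nabla\psi,
\end{equation}
with $V=(h,\psi)$, $w=\nabla b\cdot u-h\nabla\cdot u$ and $F=(-h\nabla\cdot u,\frac12u\cdot u+\frac\mu2w^2-\zeta)$. Setting $A=({\rm Id}+\frac\mu4\nabla b\otimes\nabla b)^{-1}$, the operator is
$$
\mfT[h]u=hA^{-1}u-\nabla N-\frac{3N}{2h}\nabla b,\qquad N=\frac\mu3h^2\big(h\nabla\cdot u-\tfrac32\nabla b\cdot u\big).
$$
Let $\Gamma$ be a union of connected components of $\partial\Omega$. We impose
\begin{equation}\label{BC2}
u\cdot\nu=\beta\quad\mbox{ on }\partial\Omega,\qquad V=V^{\rm b}\quad\mbox{ on }\Gamma,
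\end{equation}
where $\beta$ and $V^{\rm b}$ are smooth functions of $(t,x)$, with $\beta>0$ on $\Gamma$ and $\beta\leq0$ on $\partial\Omega\setminus\Gamma$. As shown in Step 1 below, $V\ini$ and $\beta(0)$ determine initial values $u\ini$ and $F\ini$.

\begin{theorem}\label{th2d}
Let $0<\alpha\leq1/2$ and $V\ini\in C^{1,\alpha}(\overline\Omega)$, with $\min h\ini>0$. Assume that
\begin{equation}\label{compat2}
V\ini=V^{\rm b}(0),\qquad\dt V^{\rm b}(0)+u\ini\cdot\nabla V\ini=F\ini\qquad\mbox{ on }\Gamma .
\end{equation}
Then there is $T>0$ such that \eqref{SGN2}, \eqref{BC2} has a unique solution with initial value $V\ini$ such that $V\in C^{1,\alpha}([0,T]\times\overline\Omega)$, $\min h>0$, and $u,\nabla\cdot u\in L^\infty(0,T;C^{1,\alpha}(\overline\Omega))$.
\end{theorem}

\begin{proof}
We use the Schauder estimates for the conormal problem \cite[Chapter 3]{Tr}, in the following form. Let $k\in\{0,1\}$, and let $\phi\in H^1(\Omega)$ be a weak solution of
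$$
\nabla\cdot(B\nabla\phi+\phi{\bf c}+{\bf k})={\bf d}\cdot\nabla\phi+d_0\phi+f_0,\qquad(B\nabla\phi+\phi{\bf c}+{\bf k})\cdot\nu=\beta .
$$
Assume that $B$ is uniformly elliptic, that $B,{\bf c},{\bf k},\beta$ are $C^{k,\alpha}$ and that ${\bf d},d_0,f_0$ are $C^{0,\alpha}$. Then $\phi$ is bounded in $C^{k+1,\alpha}(\overline\Omega)$ in terms of these norms, of the ellipticity constant and of $\Vert\phi\Vert_{H^1}$.

\noindent
{\bf Step 1.} The velocity. Let $V$ be bounded in $C^{1,\alpha}(\overline\Omega)$, with $h$ bounded from below. The bilinear form
$$
\mfa_h(u,\varphi)=\int_\Omega hA^{-1}u\cdot\varphi+N\Big(\nabla\cdot\varphi-\frac{3}{2h}\nabla b\cdot\varphi\Big)
$$
is coercive on $H({\rm div})$. There is therefore a unique $u\in H({\rm div})$ such that $\mfT[h]u=h\nabla\psi$ and $u\cdot\nu=\beta$. The equation shows that $N\in H^1$ and
\begin{equation}\label{uN}
u=A\Big(\nabla\psi+\frac1h\nabla N+\frac{3N}{2h^2}\nabla b\Big),\qquad\nabla\cdot u=\frac{3N}{\mu h^3}+\frac3{2h}\nabla b\cdot u .
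\end{equation}
This is a conormal problem for $N$ with $k=0$. Hence $N$ is bounded in $C^{1,\alpha}$, and $u$ and $\nabla\cdot u$ in $C^{0,\alpha}$.

We extend $N$ and $1/h$ to compactly supported $C^{1,\alpha}$ functions on $\RR^2$. The curl of $h^{-1}\nabla N$ is $\nabla h^{-1}\times\nabla N$, which is $C^{0,\alpha}$. Its Biot--Savart field ${\bf r}$ is locally $C^{1,\alpha}$, and $h^{-1}\nabla N={\bf r}+\nabla\chi$ for some $\chi$. Now \eqref{uN} is a conormal problem for $\psi+\chi$ with $k=1$. It follows that $u$ is bounded in $C^{1,\alpha}$. By \eqref{uN}, so are $\nabla\cdot u$ and $F$.

For two sets of data, and for $\varphi\in H({\rm div})$ with $\varphi\cdot\nu=0$, we have
$$
\mfa_h(u-\tilde u,\varphi)=(\mfa_{\tilde h}-\mfa_h)(\tilde u,\varphi)+\int_\Omega(h-\tilde h)\nabla\tilde\psi\cdot\varphi-(\psi-\tilde\psi)\nabla\cdot(h\varphi).
$$
Taking for $\varphi$ the difference between $u-\tilde u$ and a lifting of $\beta-\tilde\beta$, we get
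\begin{equation}\label{L2}
\Vert(u-\tilde u,F-\tilde F)\Vert_{L^2}\leq C\big(\Vert V-\tilde V\Vert_{L^2}+\Vert\beta-\tilde\beta\Vert_{C^1(\partial\Omega)}\big).
\end{equation}

\noindent
{\bf Step 2.} Regularity in time. Let $Q_T=[0,T]\times\overline\Omega$, and let ${\mathcal S}$ be the set of all $V$ such that $V(0)=V\ini$ and $\Vert V\Vert_{C^{1,\alpha}(Q_T)}\leq M$. We write $C_0$ for constants that depend only on the data, and $C_M$ for those that also depend on $M$. The time $T$ is taken small in terms of $M$, so that in particular $h\geq\frac12\min h\ini$.

For $V\in{\mathcal S}$, Step 1 shows that $(u,F)$ is bounded in $C^{1,\alpha}(\overline\Omega)$ and Lipschitz in time with values in $L^2$. It is thus continuous in time with values in $C^1$. Moreover,
$$
\Vert\phi\Vert_{L^\infty}\leq C\Vert\phi\Vert_{L^2}^\sigma\Vert\phi\Vert_{C^{1,\alpha}}^{1-\sigma},\qquad\sigma=\frac{1+\alpha}{2+\alpha}>\alpha,
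$$
so that $(u,F)$ is bounded by $C_M$ in $C^{0,\sigma}(Q_T)$. Consequently,
\begin{equation}\label{small}
\Vert(u-u\ini,F-F\ini)\Vert_{C^{0,\alpha}(Q_T)}\leq C_MT^{\sigma-\alpha}.
\end{equation}

\noindent
{\bf Step 3.} The linear transport problem. Since $\beta\leq0$ on $\partial\Omega\setminus\Gamma$, the backward characteristic $X$ of $u$ issued from $(t,x)$ stays in $\overline\Omega$ until it reaches a point $(s_*,x_*)$ of
$$
\Pi=(\{0\}\times\overline\Omega)\cup([0,T]\times\Gamma).
$$
By \eqref{small}, $u$ is bounded by $C_0$, and it is uniformly transverse to $\Gamma$ in a neighborhood of $\Gamma$ that depends only on the data. The distance between two characteristics changes by a factor at most $e^{C_MT}\leq2$. The map $(t,x)\mapsto(s_*,x_*)$ is therefore $C_0$-Lipschitz. By the implicit function theorem, it is $C^1$ away from the surface swept by the characteristics issued from $\{0\}\times\Gamma$.

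We define $V^\sharp(t,x)$ as the sum of the datum at $(s_*,x_*)$ and of $\int_{s_*}^tF(s,X(s)){\rm d}s$. This function is Lipschitz and solves $\dt V^\sharp+u\cdot\nabla V^\sharp=F$. Away from the above surface, $Y=\nabla V^\sharp$ solves the integral equation
\begin{equation}\label{eqY}
Y_i(t,x)=Y^0_i(s_*,x_*)+\int_{s_*}^t\Big(\partial_iF-\sum_j\partial_iu_jY_j\Big)(s,X(s)){\rm d}s .
\end{equation}
Here $Y^0=\nabla V\ini$ at $t=0$, while on $\Gamma$, with $\nabla_\Gamma$ the tangential gradient,
$$
Y^0=\nabla_\Gamma V^{\rm b}+\frac\nu\beta\big(F-\dt V^{\rm b}-u\cdot\nabla_\Gamma V^{\rm b}\big).
$$
These two expressions agree on $\{0\}\times\Gamma$ by \eqref{compat2}. With \eqref{small}, this gives $\Vert Y^0\Vert_{C^{0,\alpha}(\Pi)}\leq C_0$.

By Gronwall's lemma, the solution of \eqref{eqY} is bounded by $C_0$ on $Q_T$. Let us compare its values at two points at distance $\eta$. The first terms of \eqref{eqY} differ by at most $C_0\eta^\alpha$. The change in the limits of integration contributes at most $C_M\min\{T,\eta\}\leq C_MT^{1-\alpha}\eta^\alpha$. The change in $\nabla F$ and $\nabla u$ between the two characteristics contributes at most $C_MT\eta^\alpha$. Gronwall's lemma then gives $\Vert Y\Vert_{C^{0,\alpha}(Q_T)}\leq C_0+C_MT^{1-\alpha}$. Since $\dt V^\sharp=F-u\cdot Y$, we conclude with \eqref{small} that $\Vert V^\sharp\Vert_{C^{1,\alpha}(Q_T)}\leq C_0$ for small $T$. Choosing first $M\geq C_0$ and then $T$, we obtain $V^\sharp\in{\mathcal S}$.

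\noindent
{\bf Step 4.} Conclusion. For $V,\tilde V\in{\mathcal S}$, the difference $\Theta=V^\sharp-\tilde V^\sharp$ vanishes on $\Pi$ and solves
$$
\dt\Theta+u\cdot\nabla\Theta=F-\tilde F-(u-\tilde u)\cdot\nabla\tilde V^\sharp .
$$
In the $L^2$ estimate, the boundary term has the favorable sign since $\beta\leq0$ on $\partial\Omega\setminus\Gamma$. With \eqref{L2}, we get
$$
\Vert\Theta(t)\Vert_{L^2}\leq C_M\int_0^t\Vert V-\tilde V\Vert_{L^2}.
$$
The set ${\mathcal S}$ is complete for the norm of $C([0,T];L^2)$, so $V\mapsto V^\sharp$ has a fixed point for small $T$. The same estimate, applied to two solutions, proves uniqueness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} B. Alvarez-Samaniego, D. Lannes, {\it A Nash--Moser theorem for singular evolution equations. Application to the Serre and Green--Naghdi equations}, Indiana Univ. Math. J. 57 (2008).

\bibitem{AKM} S. N. Antontsev, A. V. Kazhikhov, V. N. Monakhov, {\it Boundary Value Problems in Mechanics of Nonhomogeneous Fluids}, North-Holland, 1990.

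\bibitem{BCM} G. Beck, E. Contentin, L. Martaud, {\it Freely floating cylinder on a 3D fluid governed by the Boussinesq equations in the axisymmetric without swirl case}, arXiv:2601.03133.

\bibitem{BL} G. Beck, D. Lannes, {\it Freely floating objects on a fluid governed by the Boussinesq equations}, Ann. Inst. H. Poincar\'e C 39 (2022); arXiv:2102.06947.

\bibitem{BLM} D. Bresch, D. Lannes, G. M\'etivier, {\it Waves interacting with a partially immersed obstacle in the Boussinesq regime}, Anal. PDE 14 (2021).

\bibitem{DI} V. Duch\^ene, S. Israwi, {\it Well-posedness of the Green--Naghdi and Boussinesq--Peregrine systems}, Ann. Math. Blaise Pascal 25 (2018); arXiv:1611.04305.

\bibitem{GKK} S. Gavrilyuk, H. Kalisch, Z. Khorsand, {\it A kinematic conservation law in free surface flow}, Nonlinearity 28 (2015).

\bibitem{IL} T. Iguchi, D. Lannes, {\it Hyperbolic free boundary problems and applications to wave-structure interactions}, Indiana Univ. Math. J. 70 (2021).

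\bibitem{Inci} H. Inci, {\it On the local well-posedness of the 1D Green--Naghdi system over a nonflat bottom}, arXiv:2111.09681.

\bibitem{Is} S. Israwi, {\it Large time existence for 1D Green--Naghdi equations}, Nonlinear Anal. 74 (2011); arXiv:0909.2232.

\bibitem{KN} M. Kazakova, P. Noble, {\it Discrete transparent boundary conditions for the linearized Green--Naghdi system of equations}, SIAM J. Numer. Anal. 58 (2020).

\bibitem{KD} G. Khakimzyanov, D. Dutykh, {\it Long wave interaction with a partially immersed body. Part I: Mathematical models}, Commun. Comput. Phys. 27 (2020).

\bibitem{L17} D. Lannes, {\it On the dynamics of floating structures}, Ann. PDE 3 (2017).

\bibitem{L20} D. Lannes, {\it Modeling shallow water waves}, Nonlinearity 33 (2020).

\bibitem{LM} D. Lannes, G. M\'etivier, {\it The shoreline problem for the one-dimensional shallow water and Green--Naghdi equations}, J. \'Ec. polytech. Math. 5 (2018); arXiv:1710.03651.

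\bibitem{LR} D. Lannes, M. Rigal, {\it General boundary conditions for a Boussinesq model with varying bathymetry}, Stud. Appl. Math. 153 (2024).

\bibitem{LW} D. Lannes, L. Weynans, {\it Generating boundary conditions for a Boussinesq system}, Nonlinearity 33 (2020).

\bibitem{Li} Y. A. Li, {\it A shallow-water approximation to the full water wave problem}, Comm. Pure Appl. Math. 59 (2006).

\bibitem{Lions} P.-L. Lions, {\it Neumann type boundary conditions for Hamilton--Jacobi equations}, Duke Math. J. 52 (1985).

\bibitem{NPT} S. Noelle, M. Parisot, T. Tscherpel, {\it A class of boundary conditions for time-discrete Green--Naghdi equations with bathymetry}, SIAM J. Numer. Anal. 60 (2022).

\bibitem{Per} V. Perrollaz, {\it Initial boundary value problem and asymptotic stabilization of the Camassa--Holm equation on an interval}, J. Funct. Anal. 259 (2010).

\bibitem{Tanaka} H. Tanaka, {\it Stochastic differential equations with reflecting boundary condition in convex regions}, Hiroshima Math. J. 9 (1979).

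\bibitem{Tr} G. M. Troianiello, {\it Elliptic Differential Equations and Obstacle Problems}, Plenum Press, 1987.

\bibitem{WDRZ} K. Wiratama, K. Duru, S. Roberts, C. Zoppou, {\it Well-posed boundary conditions and energy stable discontinuous Galerkin spectral element method for the linearized Serre equations}, preprint.

\bibitem{Yud} V. I. Yudovich, {\it A two-dimensional problem of unsteady flow of an ideal incompressible fluid across a given domain}, Mat. Sb. 64 (1964).

\end{thebibliography}

\end{document}
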